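\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}

\numberwithin{equation}{nul}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\heart}{\mathscr{C}^{\heartsuit}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mm}{\mathfrak{m}}

\title{Additivity, d\'evissage, and localization for regular ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Quillen's localization sequence \cite[\S 5]{quillen} compares the $K$-theory of a regular noetherian ring with that of a localization, and it owes much of its use to d\'evissage, which makes the fiber term explicit. Building on the work of Blumberg and Mandell on topological $K$-theory \cite{BM}, Barwick and Lawson gave a version for ring spectra \cite[Th. 2.1]{BL}. It concerns a regular $E_1$ ring $\Lambda$ and a localization $L$ that kills exactly those perfect modules which have finitely many nonzero homotopy groups, and it is a fiber sequence
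\begin{equation*}
K(\pi_0\Lambda)\to K(\Lambda)\to K(L\Lambda).\tag{$\ast$}
\end{equation*}
The purpose of this note is to give a proof in which the identification of the fiber rests on Waldhausen's Additivity Theorem alone.

That identification is where the difficulty lies. General localization theory describes the fiber as the $K$-theory of the perfect $L$-acyclic modules. To replace this by $K(\pi_0\Lambda)$, Barwick and Lawson quote the D\'evissage Theorem of \cite{BM}, which is a case of Barwick's Theorem of the Heart \cite[Th. 6.1]{heart}: a bounded t-structure on a stable $\infty$-category $\CC$ gives an equivalence $K(\heart)\simeq K(\CC)$. Blumberg and Mandell prove their theorem by widening the allowed range of homotopy groups one degree at a time. Barwick combines a fibration theorem for Waldhausen $\infty$-categories with a self-duality theorem for exact ones. There is an earlier theorem of Neeman for triangulated categories \cite{neemanheart}. More recently, Efimov has refined Barwick's theorem in negative degrees \cite{efimov}, and Wei has revisited it by way of categorical models for the higher $K$-groups \cite{wei}.

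Our argument is the following. Call a morphism $U\to X$ a \emph{cut} if $U\in\CC_{\geq 0}$ and $X/U\in\CC_{\leq 0}$. Among the cuts of an object, or of a filtered object, the connective cover is terminal. So $K(\CC)$ is the geometric realization of the $K$-theories of the categories of chains of cuts $U_0\to\cdots\to U_k\to X$. By additivity these $K$-theories are
\begin{equation*}
K(\CC_{\geq 0})\oplus K(\heart)^{\oplus k}\oplus K(\CC_{\leq 0}).
\end{equation*}
It follows that, for any t-structure, $K(\CC)$ is the pushout of $K(\CC_{\geq 0})$ and $K(\CC_{\leq 0})$ along $K(\heart)$ (Pr. \ref{prp:pushout}). In the bounded case each half has the same $K$-theory as $\CC$, and therefore so does the heart. This proof needs no induction on Postnikov towers, no auxiliary weak equivalences, and no fibration, duality, or resolution theorem.

Several of the ingredients are old. A simplicial category of filtrations, evaluated by additivity, is the device behind Waldhausen's relative $S_\bullet$ construction \cite[\S 1.5]{waldhausen}. Contracting a category of subobjects is the key step of Quillen's d\'evissage \cite[Th. 4]{quillen}. Truncation functors, and the suspension argument of Lm. \ref{lem:shift}, play a part in \cite{BM} and \cite{heart}. What we have not found elsewhere is the two-sided construction with cuts and the resulting pushout formula.

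One point in the statement of \cite[Th. 2.1]{BL} needs correcting. It allows any smashing localization $L$, whereas the localization theory on which it depends requires $L$ to be \emph{finite}: the acyclic modules must be generated by perfect ones. Finiteness is deduced in \cite[2.2]{BL} from a condition on all modules, but the theorem constrains only the perfect modules. In \S\ref{sec:example} we give a smashing $L$ that meets the printed hypotheses and for which $(\ast)$, with its natural maps, is not a fiber sequence. What we prove (Th. \ref{thm:main}) is that $(\ast)$ is a fiber sequence for every finite $L$, and for every smashing $L$ once $L$ is replaced by the associated finite localization. The applications in \cite{BL} to $\mathrm{KO}$, $\mathrm{Tmf}$, and $\mathrm{BP}\langle n\rangle$ all involve finite localizations and are unaffected.


\section{Regularity}

Modules are left modules unless we say otherwise. For an $E_1$ ring $\Lambda$, we write $K(\Lambda)$ for the connective $K$-theory of the $\infty$-category $\Perf(\Lambda)$ of perfect modules. For an ordinary ring this agrees with Quillen's $K$-theory. The following terminology is that of \cite[\S 1]{BL}.

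\begin{dfn} A connective $E_1$ ring $\Lambda$ is \emph{left coherent} if $R=\pi_0\Lambda$ is a left coherent ring and each $\pi_n\Lambda$ is a finitely presented $R$-module. It is \emph{regular} if, in addition, $R$ is a regular commutative ring and the $\Lambda$-module $HR$ has finite Tor-amplitude. A $\Lambda$-module is \emph{truncated} if its homotopy vanishes in all sufficiently high degrees, and \emph{coherent} if the sum of its homotopy groups is a finitely presented $R$-module.
\end{dfn}

All we use of the regularity of $R$ is that finitely presented modules have finite resolutions by finitely generated projectives. We do not assume that $R$ is noetherian.

Over a left coherent $\Lambda$, a module is almost perfect exactly when its homotopy groups are finitely presented and vanish in low degrees, and it is perfect exactly when it is almost perfect and of finite Tor-amplitude \cite[Pr. 7.2.4.17, Pr. 7.2.4.23]{HA}. The coherent modules form a stable $\infty$-category $\Coh(\Lambda)$. Postnikov truncation gives it a bounded t-structure, whose heart is the abelian category of finitely presented $R$-modules.

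\begin{lem}\label{lem:coh} If $\Lambda$ is regular, then the coherent $\Lambda$-modules are the truncated perfect ones. Moreover, $\Coh(HR)=\Perf(HR)$.
\begin{proof} Perfect modules are almost perfect, so the truncated ones are coherent. Conversely, $HR$ is almost perfect and of finite Tor-amplitude, hence perfect over $\Lambda$. If $M$ is a finitely presented $R$-module, a finite projective resolution then shows that $HM$ is perfect over $\Lambda$. Any coherent module is a finite extension of shifts of such $HM$. The last claim is the case $\Lambda=HR$, in which every perfect module is truncated.
\end{proof}
\end{lem}

In particular, restriction along $\Lambda\to HR$ preserves perfect modules. The induced map $K(R)\to K(\Lambda)$ is the \emph{transfer}, and it is the first map in $(\ast)$.


\section{Cuts and additivity}

\begin{nul} Let $\CC$ be a small stable $\infty$-category, and write $Y/X$ for the cofiber of a morphism $X\to Y$. A full subcategory $\EE\subset\CC$ that contains $0$ and is closed under extensions is a Waldhausen $\infty$-category, whose cofibrations are the morphisms with cofiber in $\EE$. Thus $S_n\EE$ is the $\infty$-category of sequences
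\begin{equation*}
0=X_0\to X_1\to\cdots\to X_n
\end{equation*}
in $\CC$ with every $X_j/X_i$ in $\EE$. The $K$-theory of $\EE$ is a connective spectrum with
\begin{equation*}
\Omega^{\infty}\Sigma K(\EE)\simeq|\iota S_\bullet\EE|,
\end{equation*}
where $\iota$ denotes the maximal $\infty$-subgroupoid. This formula shows that $K$ preserves finite products and increasing unions.

The Additivity Theorem (\cite[Pr. 1.3.2, Th. 1.4.2]{waldhausen}, and \cite[\S 7]{K1} for $\infty$-categories) says that a cofiber sequence $f'\to f\to f''$ of exact functors between two such categories gives a homotopy $K(f)\simeq K(f')+K(f'')$.
\end{nul}

We begin with two standard consequences.

\begin{lem}\label{lem:graded} Let $\EE_0,\dots,\EE_m\subset\CC$ be subcategories as above, and let $\FF\subset\Fun([m],\CC)$ consist of the chains $Y_0\to\cdots\to Y_m$ such that $\gr_iY=Y_i/Y_{i-1}$ lies in $\EE_i$ for all $i$, where $Y_{-1}=0$. Then the functors $\gr_i$ induce an equivalence
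\begin{equation*}
K(\FF)\simeq K(\EE_0)\oplus\cdots\oplus K(\EE_m).
\end{equation*}
\begin{proof} Let $s_i\colon\EE_i\to\FF$ send $Z$ to the chain that is $0$ before place $i$ and constant at $Z$ from there on. The sum of the $s_i$ is a section of $(\gr_0,\dots,\gr_m)$. The functors $Y\mapsto(Y_{\min(i,j)})_j$ filter the identity of $\FF$, with successive quotients $s_i\gr_i$. By additivity, the section is therefore an inverse on $K$-theory.
\end{proof}
\end{lem}

For the rest of this section $\CC$ carries a t-structure. Recall that $\CC_{\geq 0}$ is closed under cofibers and extensions, and that $\CC_{\leq 0}$ is closed under fibers and extensions.

\begin{lem}\label{lem:shift} If the t-structure is bounded, then $K(\CC_{\geq 0})\to K(\CC)$ and $K(\CC_{\leq 0})\to K(\CC)$ are equivalences.
\begin{proof} The inclusion $\CC_{\geq m}\subset\CC_{\geq m-1}$, followed by the equivalence $\Sigma\colon\CC_{\geq m-1}\to\CC_{\geq m}$, is the endofunctor $\Sigma$ of $\CC_{\geq m}$. This induces $-1$ on $K$-theory, by additivity for $\id\to 0\to\Sigma$. So each of these inclusions induces an equivalence, and $\CC$ is the union of the $\CC_{\geq m}$. For the subcategories $\CC_{\leq m}$, argue in the same way with $\Sigma^{-1}\to 0\to\id$.
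\end{proof}
\end{lem}

\begin{dfn} A \emph{cut} is a morphism $U\to X$ of $\CC$ such that $U\in\CC_{\geq 0}$ and $X/U\in\CC_{\leq 0}$.
\end{dfn}

The connective cover $\tau_{\geq 0}X\to X$ is a cut with a degree to spare, since its cofiber lies in $\CC_{\leq -1}$. This spare degree is what makes the next proof work.

\begin{prp}\label{prp:pushout} For any t-structure on $\CC$, the inclusions induce a pushout square of spectra
\begin{equation*}
\begin{CD}
K(\heart) @>>> K(\CC_{\geq 0})\\
@VVV @VVV\\
K(\CC_{\leq 0}) @>>> K(\CC).
\end{CD}
\end{equation*}
\begin{proof} Let $\EE$ be any of the four categories in the square. Let $\FF_k(\EE)\subset\Fun([k+1],\CC)$ be the full subcategory of chains
\begin{equation*}
U_0\to\cdots\to U_k\to X
\end{equation*}
in which $X\in\EE$ and each $U_i\to X$ is a cut. It is closed under extensions. Omitting and repeating the $U_i$ makes $\FF_\bullet(\EE)$ a simplicial object, and remembering only $X$ gives an augmentation to $\EE$. All of this is natural in $\EE$. Since geometric realization preserves pushouts, it is enough to prove two claims.

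\smallskip
\emph{First, for each $k$, the four spectra $K(\FF_k(\EE))$ form a pushout square.} In a chain of cuts, $U_i/U_{i-1}$ is the cofiber of a morphism of $\CC_{\geq 0}$. It is also the fiber of the morphism $X/U_{i-1}\to X/U_i$ of $\CC_{\leq 0}$. So it lies in $\heart$. Likewise, $U_0$ lies in $\CC_{\leq 0}$ if $X$ does, and $X/U_k$ lies in $\CC_{\geq 0}$ if $X$ does. Hence the graded pieces of a chain in $\FF_k(\EE)$ lie in
\begin{equation*}
\EE\cap\CC_{\geq 0},\quad\heart,\quad\dots,\quad\heart,\quad\EE\cap\CC_{\leq 0},
\end{equation*}
respectively. Conversely, any chain with such graded pieces lies in $\FF_k(\EE)$, by closure under extensions. Now Lm. \ref{lem:graded} gives an equivalence
\begin{equation*}
K(\FF_k(\EE))\simeq K(\EE\cap\CC_{\geq 0})\oplus K(\heart)^{\oplus k}\oplus K(\EE\cap\CC_{\leq 0}),
\end{equation*}
natural in $\EE$. As $\EE$ varies, each of the three summands traces out a square in which two parallel sides are identities. Such a square is a pushout.

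\smallskip
\emph{Second, the augmentation $|K(\FF_\bullet(\EE))|\to K(\EE)$ is an equivalence.} On connective spectra, $\Omega^\infty$ detects equivalences and preserves geometric realizations \cite[Pr. 1.4.3.9]{HA}. So it suffices to show that, for each $n$, the map of spaces
\begin{equation}\label{eq:augmentation}
\bigl|\,[k]\mapsto\iota S_n\FF_k(\EE)\,\bigr|\to\iota S_n\EE
\end{equation}
has contractible fibers.

Fix $X=(X_1\to\cdots\to X_n)$ in $S_n\EE$. Let $\Cut(X)\subset(S_n\CC)_{/X}$ be the full subcategory of those $U\to X$ for which every $U_j/U_i\to X_j/X_i$ is a cut, for $0\leq i\leq j\leq n$. By the definition of $\FF_k(\EE)$, the fiber of $\iota S_n\FF_k(\EE)\to\iota S_n\EE$ over $X$ is $\iota\Fun([k],\Cut(X))$, naturally in $[k]$. Colimits of spaces commute with base change, so the fiber of \eqref{eq:augmentation} over $X$ is the classifying space of $\Cut(X)$.

But $\Cut(X)$ has a terminal object, namely $T\to X$ with $T_i=\tau_{\geq 0}X_i$. Indeed, $T_j/T_i$ lies in $\CC_{\geq 0}$, and the cofiber of $T_j/T_i\to X_j/X_i$ is
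\begin{equation*}
\tau_{\leq -1}X_j\,/\,\tau_{\leq -1}X_i,
\end{equation*}
the cofiber of a morphism of $\CC_{\leq -1}$, which lies in $\CC_{\leq 0}$. So $T\to X$ belongs to $\Cut(X)$. For any other object $U\to X$ of $\Cut(X)$, each $U_i$ lies in $\CC_{\geq 0}$. Since $\tau_{\geq 0}$ is right adjoint to the inclusion of $\CC_{\geq 0}$, the space of maps $U\to T$ over $X$ is contractible.
\end{proof}
\end{prp}


\section{D\'evissage and localization}

Barwick's Theorem of the Heart is now immediate.

\begin{thm}\label{thm:heart} If a small stable $\infty$-category $\CC$ has a bounded t-structure, then $K(\heart)\to K(\CC)$ is an equivalence.
\begin{proof} In the square of Pr. \ref{prp:pushout}, the right and bottom maps are equivalences by Lm. \ref{lem:shift}. A pushout square of spectra is also a pullback square, so the other two maps are equivalences as well.
\end{proof}
\end{thm}

\begin{nul}\label{nul:localization} We recall the general localization theorem. A localization $L$ of $\Mod(\Lambda)$ is \emph{finite} if its acyclics are generated, as a localizing subcategory, by perfect modules. For such an $L$, with $\mathscr{N}$ the $\infty$-category of perfect acyclics, there is a fiber sequence of infinite loop spaces
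\begin{equation*}
K(\mathscr{N})\to K(\Lambda)\to K(L\Lambda).
\end{equation*}
Indeed, $\Perf(L\Lambda)$ is the idempotent completion of the Verdier quotient $\Perf(\Lambda)/\mathscr{N}$ \cite[Th. 2.1]{neemanloc}. Verdier quotients by thick subcategories give fiber sequences in $K$-theory (\cite[Th. 1.6.4]{waldhausen}, \cite[Th. 6.1]{HLS}). Finally, idempotent completion induces an injection on $K_0$ and isomorphisms on the higher $K$-groups (\cite[1.10.1]{TT}, \cite{HLS}).

For any smashing localization $L$, write $L^f$ for the finite localization whose acyclics are generated by the perfect $L$-acyclics. Then $L$ and $L^f$ kill the same perfect modules, and $L=L^f$ exactly when $L$ is finite.
\end{nul}

\begin{thm}\label{thm:main} Let $\Lambda$ be a regular $E_1$ ring, and let $L$ be a smashing localization of $\Mod(\Lambda)$ whose perfect acyclics are the truncated perfect modules. Then transfer and localization form a fiber sequence of infinite loop spaces
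\begin{equation*}
K(\pi_0\Lambda)\to K(\Lambda)\to K(L^f\Lambda).
\end{equation*}
In particular, $(\ast)$ is a fiber sequence whenever $L$ is finite.
\begin{proof} Put $R=\pi_0\Lambda$. By Lm. \ref{lem:coh} and \ref{nul:localization}, the fiber of $K(\Lambda)\to K(L^f\Lambda)$ is $K(\Coh(\Lambda))$. The transfer factors through the map induced by restriction of scalars
\begin{equation*}
\Perf(HR)=\Coh(HR)\to\Coh(\Lambda).
\end{equation*}
This functor is t-exact for the bounded Postnikov t-structures, and on hearts it is the identity of the category of finitely presented $R$-modules. By Th. \ref{thm:heart}, applied to its source and to its target, it induces an equivalence on $K$-theory.
\end{proof}
\end{thm}

\begin{nul}\label{nul:ore} The usual localizations are finite. If $L$ inverts a left Ore set $S$ of homogeneous elements, then its acyclics are generated by the modules $\Lambda/\Lambda s$ for $s\in S$ \cite[\S 7.2.3]{HA}. If $\Lambda$ is an algebra over an $E_\infty$ ring $E$, and $L$ is localization away from an ideal $(\beta_1,\dots,\beta_r)$ of $\pi_\ast E$ in the sense of \cite[\S 5]{GM}, then its acyclics are generated by the Koszul complex $\Lambda\wedge_E E/\beta_1\wedge_E\cdots\wedge_E E/\beta_r$. This covers the three examples of \cite[\S\S 3--5]{BL}.
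\end{nul}


\section{A smashing localization with no localization sequence}\label{sec:example}

This section is not needed for the proof above. It shows that $L^f$ cannot be replaced by $L$ in Th. \ref{thm:main}, even if $\pi_0\Lambda$ is a discrete valuation ring. The mechanism, an idempotent ideal inside the Jacobson radical, is that of Keller's counterexample to the generalized smashing conjecture \cite{keller}. We use a Frobenius twist to make such an ideal appear only after a periodicity element is inverted. Graded rings are regarded as $E_1$ rings by giving them the zero differential.

Let $R=\mathbf{F}_3[x]_{(x)}$, with Frobenius $\varphi(a)=a^3$. Let $V=\bigcup_nR^{1/3^n}$ be its perfection. This is a valuation ring with residue field $\mathbf{F}_3$, and its maximal ideal $\mm=\bigcup_nx^{1/3^n}V$ satisfies $\mm^2=\mm$. Adjoin a variable $t$ of degree $2$ subject to $ta=\varphi(a)t$, to obtain maps of graded rings
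\begin{equation*}
\Lambda=R[t;\varphi]\ \to\ \Gamma=V[t^{\pm1};\varphi]\ \to\ B=\Gamma/\mm\Gamma=\mathbf{F}_3[t^{\pm1}].
\end{equation*}

\begin{prp} The $E_1$ ring $\Lambda$ is regular, and $L=B\wedge_\Lambda-$ is a smashing localization whose perfect acyclics are the truncated perfect modules. However, the sequence
\begin{equation*}
K_1(R)\to K_1(\Lambda)\to K_1(L\Lambda)
\end{equation*}
given by transfer and localization is not exact.
\begin{proof} Each $\pi_{2n}\Lambda=Rt^n$, for $n\geq0$, is a free left $R$-module of rank one. Right multiplication by $t$ is a map $\Sigma^2\Lambda\to\Lambda$ with cofiber $HR$. So $\Lambda$ is regular.

As $t^{-n}at^n=\varphi^{-n}(a)$, we have $\Gamma=\bigcup_nt^{-n}\Lambda$. Thus $\Gamma$ is the left Ore localization of $\Lambda$ at the powers of $t$, and $\Gamma\wedge_\Lambda B\simeq B$. The ideal $I=\mm\Gamma=\bigcup_nx^{1/3^n}\Gamma$ is a flat right $\Gamma$-module with $I^2=I$, so $I\wedge_\Gamma B\simeq 0$. It follows that
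\begin{equation*}
B\wedge_\Lambda B\simeq B\wedge_\Gamma B\simeq B.
\end{equation*}
Hence $L$ is a smashing localization, and $L\Lambda=B$.

Inverting $t$ kills every truncated module, so $L$ does too. Conversely, let $M$ be a perfect module with $LM\simeq0$, and put $N=\Gamma\wedge_\Lambda M$. Then $I\wedge_\Gamma N\to N$ is an equivalence, so flatness gives $\mm\,\pi_iN=\pi_iN$ for all $i$. Each $\pi_iN$ is a finitely presented $V$-module, because $N$ is perfect over $\Gamma$ and the valuation ring $V$ is coherent. By Nakayama's lemma, $N\simeq0$. So $M$ lies in the localizing subcategory generated by the perfect modules $\Lambda/\Lambda t^n$ (\ref{nul:ore}). Being compact, it lies in the thick subcategory they generate \cite[Th. 2.1]{neemanloc}. These modules are truncated, and therefore so is $M$.

It remains to examine $K_1$. Let $i\colon R\to\Lambda$ and $r\colon\Lambda\to R$ be the inclusion and the projection. There is an exact sequence of $(\Lambda,R)$-bimodules
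\begin{equation*}
0\to\Lambda t\to\Lambda\to R\to0,
\end{equation*}
in which $\Lambda t$ is $\Sigma^2\Lambda$ with its right $R$-action twisted by $\varphi$. By additivity, the transfer is $i_\ast-i_\ast\varphi_\ast$. Its composite with $r_\ast$ therefore acts on $K_1(R)=R^\times$ by
\begin{equation*}
u\mapsto u\,\varphi(u)^{-1}=u^{-2}.
\end{equation*}
Now consider the class $c=i_\ast(1+x)\in K_1(\Lambda)$. Its image in $K_1(B)$ is trivial, since $x$ maps to $0$ in $B$. But $r_\ast c=1+x$ is not a square in $R$, so $c$ is not in the image of the transfer.
\end{proof}
\end{prp}


\end{document}
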